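\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title[Topological local rigidity]{A Short Proof Of Topological Local Rigidity For Uniform Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gelander and Levit that a small deformation of a uniform lattice in a compactly generated group is injective, discrete and cocompact. The compactly presented case is settled by writing down a permutation action. The general case is reduced to it by counting cosets of an almost connected open subgroup. This reduction replaces a lifting step in the original proof, which we show can fail.
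\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of lattices began with the question of what happens to a discrete group when its generators are moved slightly. Weil \cite{We60} showed that a uniform lattice in a connected Lie group survives any such perturbation that respects its relations. Gelander and Levit \cite{GL} carried this statement over to locally compact groups, and built on it their results on local rigidity and finiteness for $\mathrm{CAT}(0)$ lattices. This note is devoted to a new proof of their main theorem.

\subsection*{Overview}

Call a uniform lattice $\Gamma \le G$ \emph{topologically locally rigid} if the inclusion has a neighborhood, in the space of homomorphisms $\Gamma \to G$, all of whose members are isomorphisms onto uniform lattices.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]
\label{thm:main}
If $G$ is a compactly generated group, then every uniform lattice $\Gamma \le G$ is topologically locally rigid.
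\end{theorem}

\subsection*{Earlier proofs}

For connected Lie groups, a geometric proof based on the Ehresmann--Thurston principle can be found in \cite[Proposition 2.5]{BG}. The only treatment of the general statement known to us is the original one, which has two stages.

In the first stage \cite[\S 3, \S 5]{GL} the group $G$ is compactly presented. A space is glued from open pieces of a Rips complex of $G$ and given a length metric. It is shown to cover the Rips complex, and the action of $\Gamma$ on it is shown to be metrically proper. In the second stage \cite[\S 6]{GL} deformations are lifted to a compactly presented cover of $G$. Lifts of the kind required there do not always exist, as we show in \S\ref{sec:lifting}, so this stage needs a different argument.

\subsection*{The present proof}

In \S\ref{sec:cp} we also glue together pieces indexed by $\Gamma$, but the result is only a set. Each generator of $G$ permutes this set, and short relations act trivially. If $G$ is compactly presented we get an action of $G$, and the theorem follows by computing the image of one point in two ways. No complex, metric or covering space is needed.

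In \S\ref{sec:cg} we pass from $G$ to a compactly presented \emph{open subgroup} $O$. A small deformation induces a map of $G/O$ that sends each of an exhausting family of finite sets onto itself. This map must be injective, which reduces the problem to the lattice $\Gamma \cap O$ in $O$.

The one non-elementary input is the existence of $O$. It is a standard fact about locally compact groups, stated as Theorem \ref{thm:structure}, and it depends on the solution of Hilbert's fifth problem. That solution is not needed when $G$ is compactly presented or totally disconnected.

\subsection*{Sources of the ideas}

The gluing construction goes back to Weil \cite{We60} and Macbeath \cite{Mac}. We use it in the form given in \cite[\S 5.3]{GL}, and our condition (B) plays the role of the stability of nerves in \cite[\S 5.2]{GL}. Separating elements by an action that is defined on generators is the device known as van der Waerden's trick. For a related local-to-global principle for graphs see \cite[\S 5.1]{TT}.

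The map of $G/O$ is modelled on the one in \cite[\S 4.1]{GL}, where injectivity comes from simple connectedness. The counting used in its place is the argument by which de la Salle and Tessera show that self-coverings of locally finite vertex-transitive graphs are automorphisms \cite[\S 3.1]{dlST}. The lemmas of \S\ref{sec:deformations} are standard; compare \cite[\S 3.1]{GL}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Small deformations of lattices}
\label{sec:deformations}

\subsection{Conventions}

Topological groups are Hausdorff. A \emph{uniform lattice} in $G$ is a discrete subgroup $\Gamma$ with $G = \Gamma K$ for some compact set $K$. In this situation $G$ is locally homeomorphic to the compact space $\Gamma \backslash G$, hence locally compact.

\begin{definition}
Let $\mathcal{R}(\Gamma,G)$ be the set of homomorphisms $r : \Gamma \to G$, topologized by point-wise convergence, and let $r_0$ be the inclusion. A statement holds \textbf{for small $r$} if it holds for all $r$ in some neighborhood of $r_0$.
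\end{definition}

Finitely many statements that hold for small $r$ hold simultaneously for small $r$.

\subsection{Cocompactness}

Let $\Gamma$ be a uniform lattice in a compactly generated group $G$. Call a subset $S \subset G$ \emph{admissible} if it is an open, relatively compact and symmetric identity neighborhood which generates $G$ and satisfies $G = \Gamma S$. Every compact set lies in an admissible one. To an admissible set $S$ we attach
$$ \Sigma = \Gamma \cap \overline{S}^{\,3}. $$
This set is finite and symmetric, and it contains $\Gamma \cap S$. In particular $e \in \Sigma$.

\begin{lemma}
\label{lem:cover}
If $S$ is admissible then $S^2 \subset r(\Sigma) S$ for small $r$.
\end{lemma}

\begin{proof}
Given $x \in \overline{S}^{\,2}$, choose $\sigma \in \Gamma$ with $\sigma^{-1} x \in S$. Then $\sigma \in xS$, so $\sigma \in \Sigma$. As $S$ is open, $r(\sigma)^{-1} y \in S$ for all $r$ near $r_0$ and all $y$ in a neighborhood of $x$. Finitely many of these neighborhoods cover the compact set $\overline{S}^{\,2}$.
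\end{proof}

\begin{cor}
\label{cor:cocompact}
A uniform lattice $\Gamma$ in a compactly generated group $G$ is finitely generated, and $r(\Gamma)$ is cocompact for small $r$.
\end{cor}

\begin{proof}
Let $S$ be admissible and let $r$ satisfy $S^2 \subset r(\Sigma)S$. By induction $S^{k+1} \subset r(\Sigma^k) S$ for all $k \ge 1$. Hence $G = r(\langle \Sigma \rangle) S$, and $r(\Gamma)$ is cocompact. Taking $r = r_0$ gives $\Gamma = \langle \Sigma \rangle (\Gamma \cap S) = \langle \Sigma \rangle$.
\end{proof}

\subsection{Open subgroups}

\begin{lemma}
\label{lem:open}
Let $\Gamma$ be a uniform lattice in $G$ and $H \le G$ an open subgroup. Then $\Gamma$ has finitely many orbits on $G/H$, and $\Gamma \cap H$ is a uniform lattice in $H$.
\end{lemma}

\begin{proof}
Write $G = \Gamma K$ with $K$ compact. Only finitely many cosets $gH$ meet $K$, which gives the first claim. List those that also meet $\Gamma$ as $\gamma_1 H, \ldots, \gamma_m H$ with $\gamma_i \in \Gamma$. If $h = \gamma k \in H$ with $\gamma \in \Gamma$ and $k \in K$, then $\gamma^{-1} H = \gamma_i H$ for some $i$. Thus $h = (\gamma \gamma_i)(\gamma_i^{-1} k)$, where the first factor lies in $\Gamma \cap H$ and the second in the compact set $H \cap \gamma_i^{-1} K$.
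\end{proof}

\section{The compactly presented case}
\label{sec:cp}

\begin{definition}
A locally compact group is \textbf{compactly presented} if, as an abstract group, it has a presentation whose generators form a compact subset and whose relators have bounded length.
\end{definition}

Injectivity and discreteness are both contained in the following statement.

\begin{theorem}
\label{thm:cp}
Let $\Gamma$ be a uniform lattice in a compactly presented group $G$. There is an identity neighborhood $V \subset G$ such that $r^{-1}(V) = \{e\}$ for small $r$.
\end{theorem}

\subsubsection*{Standing notation}

Let $S_0$ be the generating set of a compact presentation of $G$, and let $T$ be a finite symmetric generating set of $\Gamma$. Choose an admissible set $S \supset S_0 \cup T$ and put $\Sigma = \Gamma \cap \overline{S}^{\,3}$ as before. Note that $T \subset \Sigma$.

By Baire's theorem, the elements of the compact set $\overline{S}$ have bounded word length with respect to $S_0$. So enlarging the generating set to $S$ only adds relations of bounded length. As $S$ is symmetric, there is therefore an $n \ge 3$ such that $G$ is presented by the generators $S$ and all the relations
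$$ s_1 \cdots s_m = e \qquad (m \le n, \; s_i \in S) $$
that hold in $G$.

\subsection{Three conditions on a deformation}

The following hold for small $r$.
\begin{enumerate}
\item[(A)] $S^2 \subset r(\Sigma) S$.
\item[(B)] If $\gamma \in \Sigma^n$ and $r(\gamma) \in S^2$, then $\gamma \in \Sigma$.
\item[(C)] $r(T) \subset S$.
\end{enumerate}
Indeed, (A) is Lemma \ref{lem:cover}. For (B), the finite set $\Sigma^n \setminus \Sigma$ misses the closed set $\overline{S}^{\,2}$, and so does its image under a small $r$. For (C), the finite set $T$ lies in the open set $S$.

\subsection{A permutation action of $G$}

The main step is purely algebraic.

\begin{prop}
\label{prop:action}
If $r$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}, then $r^{-1}(S) \subset \Sigma$.
\end{prop}

\begin{proof}
Call $r(\gamma) u \in G$ the \emph{value} of the pair $(\gamma,u) \in \Gamma \times S$. Write $(\gamma,u) \sim (\gamma',u')$ if the two pairs have the same value and $\gamma^{-1} \gamma' \in \Sigma$. For pairs with the same value we have $r(\gamma^{-1}\gamma') = u u'^{-1} \in S^2$. So (B) gives
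\begin{equation}
\label{eq:key}
\text{equal values and } \gamma^{-1}\gamma' \in \Sigma^n
\quad \Longrightarrow \quad (\gamma,u) \sim (\gamma',u').
\end{equation}
The relation $\sim$ is reflexive and symmetric. It is transitive by \eqref{eq:key}, because $\Sigma^2 \subset \Sigma^n$. Let $Y$ be the set of its classes $[\gamma,u]$.

We let $s \in S$ act on $Y$ from the right by
$$ [\gamma,u] \cdot s = [\gamma\sigma, v],
\qquad \text{where } us = r(\sigma) v, \quad \sigma \in \Sigma, \quad v \in S. $$
Such $\sigma$ and $v$ exist by (A), and the value gets multiplied on the right by $s$. Another representative $(\gamma',u')$, with any choice of $\sigma'$ and $v'$, yields a pair $(\gamma'\sigma',v')$ with the same value as $(\gamma\sigma,v)$. Since $(\gamma\sigma)^{-1}\gamma'\sigma' \in \Sigma^3 \subset \Sigma^n$, the operation is well-defined by \eqref{eq:key}.

Suppose that $s_1 \cdots s_m = e$ with $m \le n$. Applying $s_1, \ldots, s_m$ in turn to $[\gamma,u]$ produces a class $[\gamma\sigma_1 \cdots \sigma_m, v]$ with $\sigma_i \in \Sigma$ and with the original value. By \eqref{eq:key} this class is $[\gamma,u]$. In particular $s$ and $s^{-1}$ act as mutually inverse permutations. All defining relations are satisfied, so we have a right action of $G$ on $Y$.

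For $\tau \in T$ we have $r(\tau) \in S$ by (C), and the choice $\sigma = \tau$, $v = e$ shows that $[\gamma,e] \cdot r(\tau) = [\gamma\tau,e]$. Since $T$ is symmetric and generates $\Gamma$,
$$ [e,e] \cdot r(\gamma) = [\gamma,e] \qquad \text{for all } \gamma \in \Gamma. $$
If $r(\gamma) \in S$, then the choice $\sigma = e$, $v = r(\gamma)$ also gives
$$ [e,e] \cdot r(\gamma) = [e,r(\gamma)]. $$
Hence $(e,r(\gamma)) \sim (\gamma,e)$, and so $\gamma \in \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}]
Let $V \subset S$ be a compact identity neighborhood with $\Gamma \cap V = \{e\}$. For small $r$ the finite set $r(\Sigma \setminus \{e\})$ misses $V$, while $r^{-1}(V) \subset \Sigma$ by Proposition \ref{prop:action}.
\end{proof}

\section{From compactly generated groups to open subgroups}
\label{sec:cg}

\subsection{Counting cosets}

\begin{prop}
\label{prop:counting}
Let $\Gamma$ be a uniform lattice in a compactly generated group $G$. Let $O \le G$ be a compactly generated open subgroup whose orbits on $G/O$ are finite. Then $r^{-1}(O) = \Gamma \cap O$ for small $r$.
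\end{prop}

\begin{proof}
Let $X = G/O$, with base point $o = eO$, and let $S \subset G$ be admissible. For $x = go \in X$ put $B(x) = gOSo$. This set is finite, because $So$ and the $O$-orbits are finite. It contains $x$, and $B(hx) = hB(x)$ for all $h \in G$. The sets
$$ B_0 = \{o\}, \qquad B_{k+1} = \bigcup_{x \in B_k} B(x) $$
are finite and increasing. They exhaust $X$, since $S^k o \subset B_k$.

By Lemma \ref{lem:open} there is a finite set $D \ni o$ containing one point of each $\Gamma$-orbit in $X$. For $x \in D$ the stabilizer $\Gamma_x$ is a uniform lattice in a conjugate of $O$ by the same lemma, so it is finitely generated by Corollary \ref{cor:cocompact}.

As $O$ is open, any single equation $r(\gamma) x = \gamma x$ with $\gamma \in \Gamma$ and $x \in D$ holds for small $r$. Imposing it for the generators $\gamma$ of each $\Gamma_x$, we find that
$$ f : X \to X, \qquad f(\gamma x) = r(\gamma) x \quad (\gamma \in \Gamma, \; x \in D) $$
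is well-defined for small $r$. It satisfies $f(\gamma y) = r(\gamma) f(y)$ for all $y \in X$. Imposing finitely many more such equations, we may assume that $f$ fixes $B(x)$ point-wise for every $x \in D$. Then for any $y = \gamma x$ with $x \in D$,
$$ f(B(y)) = f(\gamma B(x)) = r(\gamma) B(x) = B(f(y)). $$
Since $f(o) = o$, induction gives $f(B_k) = B_k$ for all $k$. A map of a finite set onto itself is injective, so $f$ is injective on every $B_k$ and hence on $X$. Therefore
$$ r(\gamma) \in O \iff f(\gamma o) = f(o) \iff \gamma o = o \iff \gamma \in O $$
for every $\gamma \in \Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We write $H^\circ$ for the identity component of a group $H$. The subgroup $O$ is supplied by two classical facts.

\begin{theorem}
\label{thm:structure}
Let $H$ be a locally compact group.
\begin{enumerate}
\item The group $H/H^\circ$ has a compact open subgroup.
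\item If $H/H^\circ$ is compact, then $H$ is compactly presented.
\end{enumerate}
\end{theorem}

Part (1) is van Dantzig's theorem \cite[\S 2.E]{CH}. For part (2) see \cite[\S 8.A]{CH}. It holds because such a group is, by the Gleason--Yamabe theorem, a Lie group with finitely many components modulo a compact normal subgroup, and these Lie groups are compactly presented; see also \cite[\S 3, \S 5]{Cor}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $O \le G$ be the preimage of a compact open subgroup of $G/G^\circ$. Then $O^\circ = G^\circ$, so $O$ is compactly presented. It acts on the discrete space $G/O$ through the compact group $O/G^\circ$, so its orbits are finite.

By Lemma \ref{lem:open}, $\Lambda = \Gamma \cap O$ is a uniform lattice in $O$. Let $V \subset O$ be the identity neighborhood that Theorem \ref{thm:cp} provides for $\Lambda \le O$. For small $r$, Proposition \ref{prop:counting} gives $r^{-1}(O) = \Lambda$. In particular $r|_\Lambda \in \mathcal{R}(\Lambda,O)$, and this restriction tends to the inclusion as $r$ tends to $r_0$. Thus for small $r$
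$$ r^{-1}(V) = (r|_\Lambda)^{-1}(V) = \{e\}. $$
As $O$ is open, $V$ is an identity neighborhood in $G$. So $r$ is injective and $r(\Gamma)$ is discrete. Finally, $r(\Gamma)$ is cocompact for small $r$ by Corollary \ref{cor:cocompact}.
\end{proof}

\begin{remark}
If $G$ is totally disconnected then $O$ is compact, and its multiplication table is a compact presentation. In that case only part (1) of Theorem \ref{thm:structure} is used.
\end{remark}

\section{Lifting deformations to a cover}
\label{sec:lifting}

This section is not part of the proof. It explains why the reduction of \cite[\S 6]{GL} cannot be used in place of \S\ref{sec:cg}.

Let $p : \tilde{G} \to G$ be a quotient map with discrete kernel $N$, where $\tilde{G}$ is locally compact and compactly presented, and put $\tilde{\Gamma} = p^{-1}(\Gamma)$. By a \emph{lift} of $r \in \mathcal{R}(\Gamma,G)$ we mean a homomorphism $\tilde{r} : \tilde{\Gamma} \to \tilde{G}$ which fixes $N$ point-wise and satisfies $p \circ \tilde{r} = r \circ p$. The reduction relies on \cite[Proposition 6.4]{GL}, according to which every small $r$ has a lift.

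Let $A = \FF_2(\!(t)\!) \times \FF_2(\!(t^{-1})\!)$ and embed $L = \FF_2[t,t^{-1}]$ in $A$ diagonally. Then $A$ is the direct sum of $L$ and the compact open subgroup $t\FF_2[[t]] \times \FF_2[[t^{-1}]]$. Letting $t$ act by multiplication, put
$$ \Gamma = L \rtimes \langle t \rangle, \qquad G = A \rtimes \langle t \rangle. $$
The lamplighter group $\Gamma$ is a finitely generated uniform lattice in $G$, so $G$ is compactly generated.

\begin{prop}
For this lattice, and for every choice of $p : \tilde{G} \to G$ as above, there are deformations arbitrarily close to $r_0$ that have no lift.
\end{prop}

\begin{proof}
Suppose that every small $r$ has a lift $\tilde{r}$. Let $C \lhd \tilde{G}$ be the centralizer of $N$. For $\delta \in \tilde{\Gamma}$ and $\nu \in N$ we have
$$ \tilde{r}(\delta)\, \nu\, \tilde{r}(\delta)^{-1} = \tilde{r}(\delta \nu \delta^{-1}) = \delta \nu \delta^{-1}. $$
Hence $\gamma^{-1} r(\gamma) \in p(C)$ for all $\gamma \in \Gamma$. Take $\gamma = t$ and let $r$ be conjugation by a small element $a \in A$. This gives $(t^{-1} - 1)a \in p(C)$, so $p(C)$ contains a neighborhood of $0$ in $A$. Now $p(C)$ is normal, and each factor of $A$ is contracted by $t$ or by $t^{-1}$. It follows that $A \le p(C)$. Therefore $M = C \cap p^{-1}(L)$ is a normal subgroup of $\tilde{\Gamma}$ with $p(M) = L$. It is solvable, because $L$ and $C \cap N$ are abelian.

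On the other hand, $\tilde{\Gamma}$ is a uniform lattice in $\tilde{G}$, so it is finitely presented \cite[1.D.4]{CH}. By a theorem of Bieri and Strebel \cite{BS}, a finitely presented group mapping onto $\ZZ$ is an HNN extension whose base is a finitely generated subgroup of the kernel and whose stable letter maps to a generator. Let $E \le p^{-1}(L)$ be such a base for $\tilde{\Gamma}$. Then $p(E)$ is finite, and it is non-zero since its conjugates generate $L$. So neither $t$ nor $t^{-1}$ maps $p(E)$ into itself, and the HNN extension is not ascending.

The action of $\tilde{\Gamma}$ on the Bass--Serre tree is thus minimal and preserves no end or pair of ends. In such an action every solvable normal subgroup acts trivially. Hence $M \le E$, and $L = p(M)$ is finite, a contradiction.
\end{proof}

\end{document}
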